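\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\W}{\wedge}
\newcommand{\psim}{\widehat{\psi}}
\DeclareMathOperator{\Ad}{Ad}
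\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\title[Homogeneous symplectic half-flat 6-manifolds revisited]{Homogeneous symplectic half-flat 6-manifolds and the center of SU(3)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{53C30, 53C15, 53D05}
\keywords{Symplectic half-flat, 3-symmetric spaces, Killing form, Hermitian Ricci tensor}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Podest\`a and Raffero, of the symplectic half-flat 6-manifolds which are homogeneous under a semisimple Lie group.
The linear isotropy group of such a space contains the center of SU(3). This makes the Ricci tensor Hermitian, and it leads to a trace identity which recovers the whole Lie algebra from the isotropy and the three eigenvalues of the torsion form.
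The spaces and their invariant structures are thus classified at the same time, with no use of the list of symmetric spaces and no curvature computation.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns six-dimensional manifolds with an $\SU(3)$-structure $(\omega,\psi)$ which is {\em symplectic half-flat} (SHF), meaning that $d\omega=0$ and $d\psi=0$, and which is preserved by a transitive semisimple Lie group $\rG$.

Such manifolds were classified by Podest\`a and Raffero in \cite{PoRa}. There are two of them: $\SU(2,1)/\rT^2$, with a one-parameter family of inequivalent structures, and $\SO_0(4,1)/\rU(2)$, with a single structure up to homothety. All these structures have Hermitian Ricci tensor. In \cite{Raf}, this property was shown to give self-similar solutions of the Type IIA flow.

The proof in \cite{PoRa} is the only one we are aware of. It reduces to the case of a simple group, fibers the manifold over a symmetric space, which must be four-dimensional by the flatness of homogeneous Ricci-flat metrics, and then inspects Cartan's list. On each of the two remaining spaces, the closed invariant forms, the almost complex structure and the positivity conditions are computed in a basis of root vectors. The equivalence problem is finally settled by constructing isomorphisms and by studying the scalar curvature along a curve of parameters.

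Invariant almost K\"ahler structures on adjoint orbits of any dimension were later described in \cite{AlPo,DVG}, again in terms of roots. Another related subject is that of 3-symmetric spaces, which originates in \cite{Gra,WoGr}; see \cite{GGO} for almost K\"ahler examples and \cite{MuNa} for a recent classification. In \cite{But}, Butruille proved that homogeneous nearly K\"ahler 6-manifolds are 3-symmetric. We follow him in regarding the isotropy as a subgroup of $\SU(3)$, but we use none of the classification results in these works.

In the present paper, we reprove the theorem of \cite{PoRa} (Theorem \ref{main}) in three steps. First, the linear isotropy group contains a maximal torus of $\SU(3)$, and hence its center (Lemma \ref{Liso}). This accounts for the Ricci tensor, and it reduces the tangential part of the Lie bracket to three numbers $\lambda_1,\lambda_2,\lambda_3$. Second, the SHF equations say that these numbers are real with zero sum, and they are then proportional to the eigenvalues of the torsion form (Lemma \ref{Lshf}). Third, they determine the Killing form on the tangent space and, together with the isotropy algebra, the rest of the bracket (Lemma \ref{Lrigid}). It only remains to check three commutators in each of the two models.

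The third step takes the place of both Cartan's list and the construction of isomorphisms, while the second one distinguishes the structures without any curvature. From the theory of semisimple Lie algebras we need only Cartan's criterion, Whitehead's lemma $H^2(\frg,\R)=0$, and the fact that $\frsl(2,\bC)$ is the only complex semisimple Lie algebra of rank one (see e.g.~\cite{Jac}).

\begin{notation}
The Lie algebras of $\rG,\rK,\rT$ are $\frg,\frk,\frt$, and $B$ is the Killing form of $\frg$. Tensors are extended complex multilinearly, and a bar on $\frg^\bC$ is the conjugation with respect to $\frg$. The triple $(j,k,l)$ is always a cyclic permutation of $(1,2,3)$.
\end{notation}

\section{Preliminaries}
\subsection{SU(3)-structures in six dimensions}
An $\SU(3)$-structure on a connected 6-manifold $M$ consists of an almost Hermitian structure $(g,J)$, with $\omega=g(J\cdot,\cdot)$, and of a $(3,0)$-form $\Psi=\psi+i\psim$, such that each space $T^{1,0}_xM$ has a basis $(e_1,e_2,e_3)$ whose dual $(1,0)$-forms $\theta^1,\theta^2,\theta^3$ satisfy
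\begin{equation}\label{adapted}
\omega=\kappa_1+\kappa_2+\kappa_3,\qquad \Psi=\theta^1\W\theta^2\W\theta^3,\qquad\mbox{where}\quad \kappa_l\coloneqq\tfrac i2\,\theta^l\W\bar\theta^l.
\end{equation}
We call such a basis {\em adapted}. The adapted bases at a point form one $\SU(3)$-orbit. The form $\psi$ determines $J$ up to sign \cite{Hit}, and the positivity of $g$ fixes the sign, so the structure may be denoted by $(\omega,\psi)$.

Two structures are {\em isomorphic} if a diffeomorphism carries one pair of forms to the other. They are {\em homothetic} if the pairs are $(\omega,\psi)$ and $(a\omega,b\psi)$ for some real constants $a,b$; as in \cite{PoRa}, changes of sign are allowed. For instance, given $c\in\R\smallsetminus\{0\}$, the vectors $e_l/c$ form an adapted basis for $(c^2\omega,c^3\psi)$.

\subsection{Symplectic half-flat 6-manifolds}\label{secSHF}
The {\em torsion form} of a SHF structure is the unique 2-form $\sigma$ such that
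\[
d\psim=\sigma\W\omega
\]
(cf.~\cite{ChSa}). It is well defined because wedging with $\omega$ is an isomorphism from 2-forms to 4-forms. The {\em eigenvalues} of $\sigma$ at a point are the roots $x$ of $(\sigma-x\,\omega)^3=0$. Thus, the eigenvalues of $\sum_l s_l\kappa_l$ are $s_1,s_2,s_3$.

Isomorphisms preserve the eigenvalues. A homothety multiplies $\omega$ and $\psim$ by nonzero constants, so it multiplies all eigenvalues by a common nonzero factor.

\section{Homogeneous SHF 6-manifolds of semisimple Lie groups}
\begin{definition}
A SHF 6-manifold $(M,\omega,\psi)$ is {\em $\rG$-homogeneous} if $\rG$ is a connected Lie group with a transitive action on $M$ which has discrete kernel and leaves $\omega$ and $\psi$ invariant.
\end{definition}

In this section $\rG$ is semisimple, and $M=\rG/\rK$, where $\rK$ is the stabilizer of a point $o$. After recalling how $M$ is related to an adjoint orbit, we state and prove the classification.

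\subsection{Invariant symplectic forms and adjoint orbits}\label{secorbit}
The following facts are classical (see e.g.~\cite{BFR}), and they are also the starting point of \cite{PoRa}. We include the proofs.

An isometry of $M$ is determined by its 1-jet at $o$. Hence, $\frk$ acts faithfully on $T_oM=\frg/\frk$, and an adapted basis identifies $\frk$ with a subalgebra of $\su(3)$. For $0\neq A\in\frk$, the map $\ad A$ is then skew-symmetric on both $\frk$ and $\frg/\frk$ for suitable inner products, and it is nonzero on the latter. So $B$ is negative definite on $\frk$, and $\frm\coloneqq\frk^\perp$ is an $\Ad(\rK)$-invariant complement of $\frk$. We identify $\frm$ with $T_oM$, and we write $\frm^\bC=\frm^{1,0}\oplus\frm^{0,1}$.

The pull-back of $\omega$ to $\rG$ is a closed left-invariant 2-form with kernel $\frk$. By Whitehead's lemma, it is given by
\begin{equation}\label{z}
\omega(X,Y)=B(z,[X,Y])=B([z,X],Y),\qquad X,Y\in\frg,
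\end{equation}
for some $z\in\frg$, which is unique as $[\frg,\frg]=\frg$. Therefore, $\rK$ fixes $z$, and $\frk$ is the centralizer of $z$ in $\frg$. In particular, $z$ is a nonzero central element of $\frk$, and the map
\begin{equation}\label{cover}
M\longrightarrow \Ad(\rG)z,\qquad h\rK\longmapsto\Ad(h)z,
\end{equation}
is a covering.

\subsection{The classification}
We can now state the result.

\begin{theorem}[Podest\`a--Raffero]\label{main}
Let $\rG$ be semisimple, and let $(M,\omega,\psi)$ be a $\rG$-homogeneous SHF 6-manifold. Then its Ricci tensor is $J$-Hermitian and, up to a local isomorphism of $\rG$, the homogeneous space $M$ is one of the following.
\begin{enumerate}[1)]
\item $\SU(2,1)/\rT^2$. This space carries invariant SHF structures $(\omega_t,\psi_t)$, $0<t\leq1$, which are pairwise non-homothetic and non-isomorphic. Up to homothety, every invariant SHF structure is isomorphic to exactly one of them.
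\item $\SO_0(4,1)/\rU(2)$. This space carries an invariant SHF structure, and any two such structures are homothetic.
\end{enumerate}
\end{theorem}

\begin{remark}\label{top}
The two spaces are $S^2$-bundles over the hyperbolic spaces $\bC\mathbb{H}^2$ and $\R\mathbb{H}^4$, respectively. Hence, they are simply connected and noncompact. The noncompactness of $M$ need not be assumed.
\end{remark}

The proof rests on three lemmas. We let $\rT$ be the diagonal torus of $\SU(3)$, and we embed $\rU(2)$ in $\SU(3)$ by $A\mapsto\diag(A,\det A^{-1})$.

\begin{lemma}\label{Liso}
Under the hypotheses of Theorem \ref{main}, there is an adapted basis of $\frm^{1,0}$ in which $\frk=\frt$ or $\frk=\fru(2)$. In any such basis,
\begin{equation}\label{brackets}
[\frm^{1,0},\frm^{0,1}]\subseteq\frk^\bC,\qquad [e_j,e_k]=i\lambda_l\,\bar e_l,
\end{equation}
for some $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\bC^3$. Moreover, the Ricci tensor is $J$-Hermitian.
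\end{lemma}
\begin{proof}
The algebra $\frk$ lies between $\R z$ and the centralizer of $z$ in $\su(3)$. In a suitable adapted basis, the latter is $\frt$ or $\fru(2)=\R z\oplus\su(2)$. If $\frk=\R z$, then $\bC z$ is a Cartan subalgebra of $\frg^\bC$, so $\frg^\bC$ has rank one and dimension seven, which is impossible. Since the proper nonzero subalgebras of $\su(2)$ are lines, $\frk$ is either $\fru(2)$ or a two-dimensional abelian subalgebra of $\su(3)$. In the second case it is conjugate to $\frt$.

It follows that the linear isotropy group contains $\rT$. In particular, some $s\in\rK$ acts on $\frm^{1,0}$ as the scalar $\zeta=e^{2\pi i/3}$. As this scalar is central in $\SU(3)$, the automorphism $\Ad(s)$ is trivial on $\frk$. Its eigenspaces define a $\Z_3$-grading of $\frg^\bC$:
\begin{equation}\label{grading}
\frg_0=\frk^\bC,\qquad \frg_1=\frm^{1,0},\qquad \frg_{-1}=\frm^{0,1},\qquad [\frg_p,\frg_q]\subseteq\frg_{p+q}.
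\end{equation}
An element $\diag(x_1,x_2,x_3)\in\rT$ multiplies the vector $[e_j,e_k]\in\frg_{-1}$ by $x_jx_k=\bar x_l$. This vector is therefore a multiple of $\bar e_l$, and \eqref{brackets} follows.

Finally, for $X,Y\in\frm^{1,0}$, invariance under $s$ gives $\Ric(X,Y)=\zeta^2\Ric(X,Y)$. Thus $\Ric(X,Y)=0$, which means that $\Ric$ is $J$-Hermitian.
\end{proof}

Next, we express the SHF equations in terms of $\lambda$. The statement will be used for both uniqueness and existence.

\begin{lemma}\label{Lshf}
Consider an invariant $\SU(3)$-structure on a reductive homogeneous space $\rG/\rK$, $\frg=\frk\oplus\frm$, and assume that \eqref{brackets} holds in an adapted basis. The structure is SHF if and only if $\lambda\in\R^3$ and $\lambda_1+\lambda_2+\lambda_3=0$. In this case,
\begin{equation}\label{sigma}
\sigma=-4\,(\lambda_1\kappa_1+\lambda_2\kappa_2+\lambda_3\kappa_3).
\end{equation}
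\end{lemma}
\begin{proof}
View the $\theta^l$ as left-invariant forms on $\rG$ vanishing on $\frk$, so that \eqref{adapted} describes the pull-backs of $\omega$ and $\Psi$. By \eqref{brackets} and the formula $d\theta^l(X,Y)=-\theta^l([X,Y])$, the restriction of $d\theta^l$ to $\frm$ is $i\bar\lambda_l\,\bar\theta^j\W\bar\theta^k$. Since $\bar\theta^j\W\bar\theta^k\W\theta^j\W\theta^k=4\,\kappa_j\W\kappa_k$, we obtain
\[
d\omega=-\mathrm{Re}\big((\lambda_1+\lambda_2+\lambda_3)\Psi\big),\qquad
d\psi+i\,d\psim=4i\sum_l\bar\lambda_l\,\kappa_j\W\kappa_k.
\]
The forms $\kappa_j\W\kappa_k$ are real and linearly independent, whence the first assertion. In the SHF case, the product of the right-hand side of \eqref{sigma} with $\omega$ is $-4\sum_l(\lambda_j+\lambda_k)\,\kappa_j\W\kappa_k=d\psim$.
\end{proof}

The last lemma is the key step. Its proof adapts to the grading \eqref{grading} the familiar argument showing that, for a symmetric pair $\frg=\frk\oplus\mathfrak{p}$, the two summands contribute equally to the trace defining $B|_{\mathfrak p}$.

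\begin{lemma}\label{Lrigid}
In the situation of Lemma \ref{Liso}, we have
\begin{equation}\label{killing}
B(e_l,\bar e_l)=-6\,\lambda_j\lambda_k.
\end{equation}
Consequently, no $\lambda_l$ vanishes, and the Lie bracket of $\frg=\frk\oplus\frm$ is determined by the subalgebra $\frk\subset\su(3)$ and by $\lambda$.
\end{lemma}
\begin{proof}
Put $X=\ad e_l$ and $Y=\ad\bar e_l$, and let $\tau_p$ be the trace of $YX$ on $\frg_p$, $p\in\Z_3$. As $X$ maps $\frg_p$ to $\frg_{p+1}$ and $Y$ maps $\frg_{p+1}$ to $\frg_p$, the number $\tau_p$ is also the trace of $XY$ on $\frg_{p+1}$. On the other hand, $XY-YX$ belongs to $\ad(\frk^\bC)$, so it is traceless on every $\frg_p$, because $\frk\subset\su(3)$. Hence $\tau_p=\tau_{p+1}$, and $B(e_l,\bar e_l)=3\tau_1$. Since $\lambda$ is real, \eqref{brackets} and its conjugate give
\[
YXe_l=0,\qquad YXe_j=i\lambda_k[\bar e_l,\bar e_k]=-\lambda_j\lambda_k\,e_j,\qquad YXe_k=-i\lambda_j[\bar e_l,\bar e_j]=-\lambda_j\lambda_k\,e_k.
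\]
This proves \eqref{killing}.

By $\rT$-invariance, $B$ vanishes on all other pairs of vectors taken from $e_1,e_2,e_3,\bar e_1,\bar e_2,\bar e_3$. So $\lambda$ determines $B|_\frm$, and the non-degeneracy of this form implies $\lambda_1\lambda_2\lambda_3\neq0$. The inclusion $\frk\subset\su(3)$ determines the brackets $[\frk,\frg]$, and thus $B|_\frk$. In view of \eqref{brackets}, it only remains to find $[v,w]\in\frk^\bC$ for $v\in\frm^{1,0}$ and $w\in\frm^{0,1}$. As $B|_\frk$ is non-degenerate, this element is determined by the identity
\[
B(A,[v,w])=B([A,v],w),\qquad A\in\frk.\qedhere
\]
\end{proof}

We now turn to the two models. In each of them, we exhibit vectors $f_1,f_2,f_3$ which, together with their conjugates, form a basis of $\frm^\bC=(\frk^\perp)^\bC$ and satisfy
\begin{equation}\label{f}
[f_2,f_3]=\bar f_1,\qquad [f_3,f_1]=\bar f_2,\qquad [f_1,f_2]=-\bar f_3.
\end{equation}
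We also check the following property:
\begin{equation}\label{stab}
\mbox{if the centralizer of $z\in\frg$ in $\frg$ is $\frk$, then its stabilizer in $\rG$ is $\rK$.}
\end{equation}

\medskip\noindent
{\bf 1)} {\boldmath$\SU(2,1)/\rT^2$}\\
The conjugation of $\frg^\bC=\frsl(3,\bC)$ is $X\mapsto-\eta X^*\eta$, where $\eta=\diag(1,1,-1)$. In terms of elementary matrices, we take
\[
(f_1,f_2,f_3)=(E_{23},E_{31},E_{12}),\qquad\mbox{so that}\qquad(\bar f_1,\bar f_2,\bar f_3)=(E_{32},E_{13},-E_{21}),
\]
and \eqref{f} is immediate. The element $\diag(x_1,x_2,x_3)\in\rT^2$ acts on $(f_1,f_2,f_3)$ by the matrix $\diag(x_2/x_3,x_3/x_1,x_1/x_2)$, and these matrices fill up $\rT$. An element $z$ as in \eqref{stab} is diagonal with distinct entries, so its stabilizer is $\rT^2$.

\medskip\noindent
{\bf 2)} {\boldmath$\SO_0(4,1)/\rU(2)$}\\
Write $\R^{4,1}=\R^4\oplus\R n$ with $\langle n,n\rangle=-1$, and let $u_1,u_2$ be $(1,0)$-vectors for the standard complex structure $I$ of $\R^4$, with $\langle u_p,\bar u_q\rangle=\delta_{pq}$. We identify $\frg$ with $\Lambda^2\R^{4,1}$ by setting $(v\W w)x=\langle w,x\rangle v-\langle v,x\rangle w$. Then $[X,v\W w]=Xv\W w+v\W Xw$. Take
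\[
(f_1,f_2,f_3)=(u_1\W n,\ u_2\W n,\ \bar u_2\W\bar u_1).
\]
For $p,q\in\{1,2\}$ we have $f_p\,n=-u_p$, $f_p\,u_q=0$ and $f_p\,\bar u_q=-\delta_{pq}\,n$, which gives \eqref{f}. A matrix $A\in\rU(2)$ acts on $(f_1,f_2,f_3)$ by $\diag(A,\det A^{-1})$. An element $z$ as in \eqref{stab} is a nonzero multiple of $I$, extended by $In=0$. Its stabilizer in $\SO_0(4,1)$ preserves $\ker z=\R n$, hence fixes $n$, and so it equals $\rU(2)$.

\begin{proof}[Proof of Theorem \ref{main}]
The assertion on the Ricci tensor is part of Lemma \ref{Liso}.

\smallskip\noindent{\em Existence.}
Let $0<t\leq1$ in the first model, let $t=1$ in the second one, and set
\[
e_1=-i\sqrt{t(1+t)}\,f_1,\qquad e_2=-i\sqrt{1+t}\,f_2,\qquad e_3=-i\sqrt{t}\,f_3.
\]
In this basis the isotropy group still acts as $\rT$, respectively $\rU(2)\subset\SU(3)$. Hence, \eqref{adapted} defines an invariant $\SU(3)$-structure $(\omega_t,\psi_t)$. The inclusion in \eqref{brackets} holds because $\zeta\,\mathrm{Id}\in\rT$, as in \eqref{grading}, and by \eqref{f} the remaining relations hold with
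\begin{equation}\label{normal}
\lambda=(1,\,t,\,-1-t).
\end{equation}
By Lemma \ref{Lshf}, the structure is SHF.

\smallskip\noindent{\em Completeness of the list.}
Let $(M,\omega,\psi)$ be as in the statement, and choose a basis as in Lemma \ref{Liso}. By Lemmas \ref{Lshf} and \ref{Lrigid}, the $\lambda_l$ are nonzero real numbers with zero sum. If $\frk=\fru(2)$, then $\lambda_1=\lambda_2$, since the form \eqref{sigma} is $\rU(2)$-invariant. If $\frk=\frt$, we can reorder the $\lambda_l$ at will, changing the basis by a signed permutation matrix in $\SU(3)$. Two of them have the same sign, so we may assume that $0<\lambda_2/\lambda_1\leq1$. In both cases, the homothety $e_l\mapsto e_l/\lambda_1$ divides $\lambda$ by $\lambda_1$ and brings it to the form \eqref{normal}, with $t=1$ when $\frk=\fru(2)$.

Now $M$ has the same $\frk$ and the same $\lambda$ as one of the models, say $M'=\rG'/\rK'$. By Lemma \ref{Lrigid}, matching the isotropy algebras and the adapted bases gives a Lie algebra isomorphism $\frg\cong\frg'$. It preserves $\omega$ and $\psi$, and hence the element $z$ of \eqref{z}. As $\rG$ and $\rG'$ are connected, it identifies $\Ad(\rG)z$ with $\Ad(\rG')z$, which is $M'$ by \eqref{stab}. Thus, \eqref{cover} is a covering $M\to M'$, and it is a diffeomorphism by Remark \ref{top}. This map is equivariant under the common universal cover of $\rG$ and $\rG'$, and it matches the two structures at $o$. Therefore, it is an isomorphism of SHF manifolds.

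\smallskip\noindent{\em The invariant structures on the two spaces.}
The previous step, applied to $\rG=\SU(2,1)$, shows that every invariant SHF structure on $\SU(2,1)/\rT^2$ is isomorphic to some $(\omega_t,\psi_t)$ after a homothety. By \eqref{sigma} and \eqref{normal}, the absolute values of the eigenvalues of $\sigma$ are $4t\leq4<4+4t$. The parameter $t$ is the ratio of the smallest to the middle one, so it is unchanged by isomorphisms and homotheties (see \S\ref{secSHF}). This proves 1).

Finally, let $(\omega',\psi')$ be any invariant SHF structure on $\SO_0(4,1)/\rU(2)$. The center of $\fru(2)$ is a line, so $\omega'$ is a constant multiple of $\omega_1$ by \eqref{z}. The form $\psi'$ is invariant under $\zeta\,\mathrm{Id}$, so it has type $(3,0)+(0,3)$ for the model structure, i.e., it is a constant linear combination of $\psi_1$ and $\psim_1$. Since $d\psi'=0$ and $d\psim_1\neq0$, it is a multiple of $\psi_1$. This proves 2).
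\end{proof}

\begin{remark}
By \eqref{z} and \eqref{killing}, the element $z$ acts on $\frm^{1,0}$ as a multiple of $\diag(\lambda_1,\lambda_2,\lambda_3)$. In \cite{PoRa}, the structures on $\SU(2,1)/\rT^2$ are labelled by $z=\diag(ia,ib,-ia-ib)$ with $0<-a\leq b<-2a$. The two parametrizations are then related by $t=-(2a+b)/(a+2b)$.
\end{remark}

\end{document}
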